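\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{{\mathbb P}}
\newcommand\F{{\mathbb F}}
\renewcommand\k{\mathrm{k}}
\newcommand\kk{\overline{\k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Rigidity of complements of affine plane curves]
{A short proof of the rigidity of\\ complements of affine plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

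\begin{document}

\begin{abstract}
Blanc, Furter and Hemmig proved that if an isomorphism between the complements of two geometrically irreducible curves of $\mathbb{A}^2$ does not extend to the plane, then both curves are open subsets of $\mathbb{A}^1$ and, with two exceptions, the isomorphism is essentially unique. We give a short proof of their full theorem, over any field. Curves with one place at infinity are treated first, by estimating the order of the form $dx\wedge dy$. For all other curves the map has no base-point in the affine plane, and the theorem is read off from its minimal resolution.

We also obtain their counterexamples to Kraft's Complement Problem from one symmetric equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the questions on affine spaces collected by Hanspeter Kraft in \cite{Kraft96} is the Complement Problem:
\begin{quote}
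Is an irreducible hypersurface of $\A^n$ determined, up to isomorphism, by its complement?
\end{quote}
The answer is negative. This was shown by Pierre-Marie Poloni for $n\ge 3$ \cite{Pol19}, and by J\'er\'emy Blanc, Jean-Philippe Furter and Mattias Hemmig for $n=2$ \cite{BFH19}. The main theorem of \cite{BFH19} says that the plane is nevertheless very rigid, and our aim is to give a simpler proof of it.

Throughout, $\k$ is any field, $\kk$ is an algebraic closure, and varieties and maps are defined over $\k$. As in \cite{BFH19}, a curve is called \emph{geometrically irreducible} if it is reduced and irreducible over $\kk$, a \emph{line} is a curve of degree~$1$, and two curves of $\A^2$ are \emph{equivalent} if they lie in the same orbit of $\Aut(\A^2)$. We say that an open embedding $\A^2\setminus C\hookrightarrow\A^2$ is \emph{exceptional} if it is not the restriction of an automorphism of $\A^2$.

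\begin{theorem}[{\cite[Theorem 1]{BFH19}}]\label{Thm:Rigidity}
Let $\varphi\colon\A^2\setminus C\hookrightarrow\A^2$ be an open embedding, where $C\subset\A^2$ is a geometrically irreducible closed curve. Then $D=\A^2\setminus\varphi(\A^2\setminus C)$ is a geometrically irreducible closed curve too. If $\varphi$ is exceptional, then:
\begin{enumerate}[$(1)$]
\item\label{T1} There are square-free polynomials $P,Q\in\k[t]$ such that
\[C\simeq\Spec(\k[t,\tfrac1P]),\qquad D\simeq\Spec(\k[t,\tfrac1Q]),\]
and such that $P$ and $Q$ have equally many roots in each field containing $\k$.
\item\label{T2} If $C\simeq\A^1$, each of the curves $C$, $D$ is equivalent to a line.
\item\label{T3} If $C$ is isomorphic neither to $\A^1$ nor to $\A^1\setminus\{0\}$, every exceptional embedding of $\A^2\setminus C$ is of the form $\alpha\circ\varphi$ with $\alpha\in\Aut(\A^2)$.
\end{enumerate}
\end{theorem}

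The only earlier proof that we know is the original one \cite[\S 2--3]{BFH19}. It first improves the singularities at infinity of the curves by elementary links between Hirzebruch surfaces (Lemma~3.3 there). A case analysis on these models excludes base-points in $\A^2$ (Proposition~3.4), and the resulting completion is then simplified by contractions (Proposition~3.10). Curves isomorphic to $\A^1$ need a separate argument (Lemma~3.15 and Proposition~3.16), since in positive characteristic they need not be equivalent to lines.

We reverse the order, and begin with the following statement: \emph{if $C$ has one place at infinity and $\varphi$ is exceptional, then $C$ is equivalent to a line} (Proposition~\ref{Prop:OnePlace}). Here $C$ may be singular. The proof rests on a computation with $dx\wedge dy$ in one monomial chart. This statement contains~\eqref{T2}. It also excludes base-points in $\A^2$, because such a point forces $C$ or $D$ to have one place at infinity. So the minimal resolution of $\varphi\colon\p^2\dasharrow\p^2$, in any coordinates, already contains both affine planes (Proposition~\ref{Prop:NoBasePoint}), and \eqref{T1} and \eqref{T3} become remarks about trees. No Hirzebruch surfaces, elementary links or further contractions are needed. From the theory of surfaces we use only the basic properties of blow-ups and birational maps \cite[V.3, V.5]{Har77}.

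Several ingredients are known, and are proved again here. The facts in Section~\ref{Sec:Prelim}, the language of forests, the count of points in \eqref{T1}, and the idea of recognising $D$ in \eqref{T3} as a curve lying on all loops of the boundary come from \cite{BFH19}; see \cite[\S2]{Hem19} for the projective analogue. Lemma~\ref{Lem:Newton} belongs to the classical theory of curves with one place at infinity (see \cite{AM75}). Lemma~\ref{Lem:Estimate} is an inequality of Noether--Fano type, in the spirit of \cite{KM83}, \cite{Gan85} and \cite[Lemma~3.15]{BFH19}. The order of $dx\wedge dy$ along curves at infinity is, up to normalisation, the thinness of \cite{FJ07}. Finally, Lemma~\ref{Lem:Divisible} exploits a determinant equal to $\pm1$, as is done for birational endomorphisms of $\A^2$ in \cite{Dai91,CD14}.

\bigskip

Theorem~\ref{Thm:Rigidity} is proved at the end of Section~\ref{Sec:Rigidity}. In Section~\ref{Sec:Examples}, which is independent of the rest, we also shorten the construction of the counterexamples.

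\begin{theorem}[{\cite[Theorem 3]{BFH19}}]\label{Thm:Examples}
The plane $\A^2$ contains two non-isomorphic geometrically irreducible closed curves with isomorphic complements, both of degree $7$ if $\k\neq\F_2$, and both of degree $13$ if $\k=\F_2$.
\end{theorem}

\section{Preliminaries}\label{Sec:Prelim}

In this section and the next, $C\subset\A^2$ is the curve given by a polynomial $f\in\k[x,y]$ that is irreducible over $\kk$. We write $U=\A^2\setminus C$ and fix an open embedding $\varphi=(u,v)\colon U\hookrightarrow\A^2$. Thus $\k(x,y)=\k(u,v)$. We put $D=\A^2\setminus\varphi(U)$.

\subsection{Basic properties}

\begin{lemma}\label{Lem:Units}
The set $D$ is a geometrically irreducible closed curve. It has an equation $g\in\k[u,v]$ such that
\begin{equation}\label{Eq:Units}
f=g^{\varepsilon}\qquad\text{and}\qquad dx\wedge dy=c\,g^n\,du\wedge dv
\end{equation}
for some $\varepsilon\in\{\pm1\}$, $c\in\k^*$ and $n\in\Z$. Moreover, $\varphi$ is exceptional if and only if the valuations $\ord_C$ and $\ord_D$ of $\k(U)$ are different.
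\end{lemma}

\begin{proof}
As $\varphi(U)$ is affine, its complement has no isolated point, and is thus the zero set of a square-free polynomial $g$. We get
\[\mathcal O(U)=\k[x,y,f^{-1}]=\k[u,v,g^{-1}].\]
The abelian group $\mathcal O(U)^*/\k^*$ is freely generated by $f$, and also by the prime factors of $g$. Hence $f=g^{\pm1}$ after scaling $g$. The same description of the units over $\kk$ then shows that $g$ is irreducible over $\kk$. The forms $dx\wedge dy$ and $du\wedge dv$ both generate $\Omega^2_U$, so they differ by a unit.

Finally, $\k[x,y]$ and $\k[u,v]$ are the subrings of $\mathcal O(U)$ defined by $\ord_C\ge0$ and $\ord_D\ge0$. If the valuations agree, these rings are equal and $\varphi$ extends to an automorphism. The converse is clear.
\end{proof}

In particular, we may exchange the roles of $C$ and $D$ by passing to $\varphi^{-1}$.

\begin{lemma}\label{Lem:Lines}
If one of the curves $C$, $D$ is equivalent to a line, so is the other.
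\end{lemma}

\begin{proof}
We may assume that $f=x$. Then $\mathcal O(U)=\k[g,g^{-1},h]$ for some $h\in\k[u,v]$, for instance the product of $y$ and a large power of $g$. Take $h$ of least degree in $u,v$. It is not congruent modulo $g$ to any $\lambda\in\k$, since we could then replace it by $(h-\lambda)/g$. As $\k$ is algebraically closed in $\k(D)$, the function $h|_D$ is transcendental over $\k$. Hence a finite sum $\sum_{i\ge m}p_i(h)g^i$, with $p_i\in\k[t]$ and $p_m\ne0$, has order exactly $m$ along $D$. This shows that $\k[u,v]=\k[g,h]$.
\end{proof}

\subsection{Resolutions and their boundaries}

Let $L_\infty=\p^2\setminus\A^2$.

\begin{definition}
A \emph{resolution} of $\varphi$ is a smooth projective surface $X$ containing $U$ as a dense open subset, such that the embeddings $[x:y:1]$ and $[u:v:1]$ of $U$ extend to morphisms
\[\p^2\stackrel{\eta}{\longleftarrow}X\stackrel{\pi}{\longrightarrow}\p^2\]
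which are compositions of blow-ups of $\k$-points. It is \emph{minimal} if $\eta$ and $\pi$ contract no common $(-1)$-curve. The irreducible components of $X\setminus U$ are the \emph{boundary curves}.
\end{definition}

\begin{lemma}\label{Lem:Resolution}
The embedding $\varphi$ has a minimal resolution. Any two open embeddings $U\hookrightarrow\A^2$ have a common resolution.
\end{lemma}

\begin{proof}
If a geometrically irreducible curve $E$ is contracted to a closed point, this is a $\k$-point, because its residue field embeds into $\k(E)$. Blow up successively the base-points of $\varphi\colon\p^2\dasharrow\p^2$, until a morphism $\pi\colon X\to\p^2$ is obtained. Each of these points is the image of a curve contracted by the inverse map. This curve is $\overline D$ or $L_\infty$, so only $\k$-points are blown up. All boundary curves of $X$ are therefore geometrically irreducible. The birational morphism $\pi$ is a composition of blow-ups whose centres are images of boundary curves, hence $\k$-points. The resolution is minimal since only base-points were blown up. For two embeddings, blow up the base-points of both.
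\end{proof}

The \emph{graph} of a reduced curve $Z\subset X$ has as vertices the irreducible components and the closed points of $Z$, each point being joined to the components that contain it. We call $Z$ a \emph{forest} if its components are isomorphic to $\p^1$, distinct components meet only at $\k$-points, and the graph has no cycle. A \emph{tree} is a connected forest.

Given a resolution, we use the following notation:
\begin{center}
\begin{tabular}{ll}
$\Gamma$ & the strict transform of $\overline C$ by $\eta$,\\
$\Delta$, $M$ & the strict transforms of $\overline D$, $L_\infty$ by $\pi$,\\
$B_1$, $B_2$ & the curves $\eta^{-1}(L_\infty)$, $\pi^{-1}(L_\infty)$.
\end{tabular}
\end{center}
We have $X\setminus U=\eta^{-1}(\overline C\cup L_\infty)=\pi^{-1}(\overline D\cup L_\infty)$. Since $\eta$ and $\pi$ are compositions of blow-ups of $\k$-points, the following two properties hold.
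\begin{enumerate}
\item[(F1)] The boundary curves other than $\Gamma$ form a forest. Its connected components are $B_1$ and the one-dimensional fibres of $\eta$ over points of $C$.
\item[(F2)] The boundary curves other than $\Delta$ form a forest. Its connected components are $B_2$ and the one-dimensional fibres of $\pi$ over points of $D$.
\end{enumerate}

The \emph{places at infinity} of $C$ are the points of the normalisation of $\overline C$ lying over $L_\infty$. We say that $C$ \emph{has one place at infinity} if there is only one such point and if, in addition, it is a $\k$-point.

If $\varphi$ is exceptional, then $\Gamma\neq\Delta$ by Lemma~\ref{Lem:Units}. Both curves are then isomorphic to $\p^1$ by (F1) and (F2), so the sets of places at infinity of $C$ and $D$ are $\Gamma\cap B_1$ and $\Delta\cap B_2$.

\section{Geometry of exceptional embeddings}\label{Sec:Rigidity}

In this section \emph{$\varphi$ is exceptional}, $X$ is a resolution of $\varphi$, and $d=\deg D$.

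\subsection{Contraction of the line at infinity to a point of $\A^2$}

\begin{lemma}\label{Lem:Divisible}
If $\eta(M)$ is a point of $\A^2$, then $D$ has one place at infinity.
\end{lemma}

\begin{proof}
The point $\eta(M)$ lies on $C$, so $f$ vanishes along $M$, whereas $g$ has a pole there. Hence $f=g^{-1}$. In particular $\ord_\Delta(f)=-1$, which implies $\Delta\subset B_1$.

The divisor $H=\pi^*L_\infty$ is effective, with support $B_2$, and $H\cdot\Delta=d$. Every other component $E$ of $B_1$ differs from $M$, so it is contracted by $\pi$ and $H\cdot E=0$. Let $m$ be the coefficient of $\Gamma$ in $H$. Then $H-m\Div(f)$ is supported on the forest of (F1). Let $N$ be its part supported on the connected component $B_1$. We have
\[N\cdot E=H\cdot E\in d\,\Z\qquad\text{for every component $E$ of $B_1$.}\]
The intersection matrix of the components of $B_1$ has determinant $\pm1$: this holds for $L_\infty\subset\p^2$, and each blow-up adds to the lattice an orthogonal summand of square $-1$. Thus $d$ divides all coefficients of $N$. The coefficient of $\Delta$ in $N$ is $m$, so $d$ divides the coefficients of $H$ along $\Gamma$ and along all components of $B_1$.

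No other boundary curve meets $\Delta$. Hence the effective divisor $H|_\Delta$, which has degree $d$, is divisible by $d$. Its support $\Delta\cap B_2$ is therefore a single $\k$-point.
\end{proof}

\subsection{The case of curves with one place at infinity}

\begin{lemma}\label{Lem:Newton}
Suppose that $C$ has one place at infinity and is not equivalent to a line. After an automorphism of $\A^2$, there are coprime integers $a,b\ge2$ and an integer $e\ge1$ such that $x^{eb}$ and $y^{ea}$ occur in $f$, and every monomial $x^iy^j$ of $f$ satisfies $ai+bj\le eab$.
\end{lemma}

\begin{proof}
As $C$ is not equivalent to a line, both members of any coordinate system $(x,y)$ of $\A^2$ are non-constant on $C$. They thus have poles at the place at infinity, of orders $\delta(x),\delta(y)\ge1$. Choose the coordinates with $\delta(x)+\delta(y)$ minimal. If $\delta(y)=m\delta(x)$ for an integer $m$, then $\delta(y-\lambda x^m)<\delta(y)$ for some $\lambda\in\k$, because the place is a $\k$-point. This contradicts the minimality. By symmetry, neither order divides the other, so $\delta(x)=ea$ and $\delta(y)=eb$ with $a,b\ge2$ coprime.

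We have $[\k(C):\k(x)]=ea$, and $y|_C$ is integral over $\k[x]$, since its only pole is that of $x$. So, up to a constant, $f=\prod_{l=1}^{ea}(y-y_l)$ over an algebraic closure of $\k(x)$. Extend the valuation $-\deg$ of $\k(x)$ to this closure. Each root $y_l$ defines an embedding of $\k(C)$, and thus a valuation of $\k(C)$ which is negative on $x$. This is the place at infinity, so $\deg y_l=b/a$. The coefficient of $y^j$ in $f$ has therefore degree at most $(ea-j)b/a$, with equality for $j=0$.
\end{proof}

For $f$ as in Lemma~\ref{Lem:Newton} and for each boundary curve $E\subset X$, we define
\[\theta(E)=\ord_E(dx\wedge dy)-\tfrac1e\ord_E(f).\]

\begin{lemma}\label{Lem:Estimate}
Each component $E$ of $B_1$ satisfies one of the following:
\begin{enumerate}[$(i)$]
\item\label{CaseA} $\theta(E)\ge-1$ and $\ord_E(f)\le-2$;
\item\label{CaseB} $\theta(E)\ge(a-1)(b-1)-2\ge0$.
\end{enumerate}
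\end{lemma}

\begin{proof}
Write $\nu=\ord_E$ and $\mu=\min\{b\nu(x),a\nu(y)\}$. One of $x,y$ has a pole along $E$, so $\mu\le-2$.

Suppose that $b\nu(x)\neq a\nu(y)$. Then one of $x^{eb}$, $y^{ea}$ has smaller valuation than all other monomials of $f$, so $\nu(f)=e\mu\le -2$. The logarithmic form $\frac{dx}x\wedge\frac{dy}y$ has at most a simple pole along $E$, whence
\[\nu(dx\wedge dy)\ge\nu(x)+\nu(y)-1\ge\tfrac\mu b+\tfrac\mu a-1\ge\mu-1.\]
This gives \eqref{CaseA}.

Suppose now that $b\nu(x)=a\nu(y)$. Choose integers $\alpha,\beta$ with $a\beta-b\alpha=1$, and set $s=y^\alpha/x^\beta$ and $t=y^a/x^b$. Then
\[x=s^{-a}t^\alpha,\qquad y=s^{-b}t^\beta,\qquad dx\wedge dy=-s^{-a-b-1}t^{\alpha+\beta-1}\,ds\wedge dt.\]
We have $\nu(t)=0$ and $\nu(s)\ge1$, so $\nu$ has a centre on $\Spec(\k[s,t,t^{-1}])$, contained in the curve $s=0$. By Lemma~\ref{Lem:Newton}, the function $F=f/x^{eb}$ belongs to $\k[s,t,t^{-1}]$, and $F(0,t)$ is a polynomial of degree $e$. Substituting, we find
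\begin{equation}\label{Eq:Theta}
\theta(E)=(ab-a-b-1)\,\nu(s)+\Big(\nu(ds\wedge dt)-\tfrac1e\nu(F)\Big).
\end{equation}
Blow up the successive centres $p_1,\dots,p_r$ of $\nu$ until the centre is a curve (possibly $r=0$). Let $n_i$ be the value of $\nu$ on the maximal ideal of $p_i$, and let $m_i$ be the multiplicity at $p_i$ of the strict transform of $F=0$. Then
\[\nu(ds\wedge dt)=\sum n_i\qquad\text{and}\qquad\nu(F)=\sum m_in_i.\]
As $m_i\le m_1\le\deg F(0,t)=e$, the last term of \eqref{Eq:Theta} is non-negative. Finally, $ab-a-b-1=(a-1)(b-1)-2$ is non-negative because $a,b\ge2$ are distinct. This gives \eqref{CaseB}.
\end{proof}

\begin{proposition}\label{Prop:OnePlace}
If $C$ has one place at infinity $($and $\varphi$ is exceptional$)$, then $C$ is equivalent to a line.
\end{proposition}

\begin{proof}
Assume the contrary. Choose $x,y$ as in Lemma~\ref{Lem:Newton}, and leave the coordinates $u,v$ of the target arbitrary. Along $M$, the form $du\wedge dv$ has order $-3$ and $g$ has order $-d$. So \eqref{Eq:Units} gives
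\begin{align*}
\ord_\Delta(dx\wedge dy)&=n, & \theta(\Delta)&=n-\varepsilon/e,\\
\ord_M(dx\wedge dy)&=-3-nd, & \theta(M)&=-3-d\,\theta(\Delta).
\end{align*}
By (F1), a boundary curve that is not contained in $\Gamma\cup B_1$ is contracted by $\eta$ to a point of $\A^2$, and $dx\wedge dy$ vanishes along it.

We have $\theta(\Delta)\ge0$. Indeed, if $\Delta\subset B_1$, then case \eqref{CaseB} of Lemma~\ref{Lem:Estimate} applies, because $\ord_\Delta(f)=\pm1$. Otherwise, as $\Delta\neq\Gamma$, we have $n\ge1$.

It follows that $\theta(M)\le-3$. But $\theta(\Gamma)=-1/e$, and $\theta\ge-1$ on the components of $B_1$. Hence $\eta(M)$ is a point of $\A^2$, and $-3-nd\ge1$. In particular $n$ is negative, so $\Delta\subset B_1$, and the inequality $n-\varepsilon/e\ge0$ forces
\[n=-1,\qquad e=1,\qquad\theta(\Delta)=0.\]
Thus $d\ge4$. Moreover, Lemma~\ref{Lem:Estimate}\eqref{CaseB} gives $\{a,b\}=\{2,3\}$, so $\deg f=3$.

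Since $u,v$ were arbitrary, we have shown that $C$ is equivalent to a cubic and that $D$ is not. However, $D$ has one place at infinity (Lemma~\ref{Lem:Divisible}) and is not equivalent to a line (Lemma~\ref{Lem:Lines}). The same argument therefore applies to $\varphi^{-1}$ and shows that $D$ is equivalent to a cubic, a contradiction.
\end{proof}

\subsection{The general case and the proof of Theorem~\ref{Thm:Rigidity}}

\begin{proposition}\label{Prop:NoBasePoint}
If $C$ is not equivalent to a line and the resolution $X$ is minimal, then $\eta$ and $\pi$ are isomorphisms over $\A^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Lines}, the hypotheses are symmetric, so it is enough to consider $\eta$. By Proposition~\ref{Prop:OnePlace}, neither $C$ nor $D$ has one place at infinity.

Suppose that $\eta$ blows up a point of $\A^2$. The fibre over this point contains a $(-1)$-curve. By minimality $\pi$ does not contract it, so it is $M$ or $\Delta$. Lemma~\ref{Lem:Divisible} excludes $M$. Hence $\Delta\not\subset B_1$, and $\Gamma\cup B_1$ is contained in the forest of (F2). As $B_1$ is connected, the non-empty set $\Gamma\cap B_1$ is a single $\k$-point. So $C$ has one place at infinity, a contradiction.
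\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Rigidity}$]
The first assertion is part of Lemma~\ref{Lem:Units}. Assertion \eqref{T2} follows from Proposition~\ref{Prop:OnePlace} and Lemma~\ref{Lem:Lines}. If $C$ is equivalent to a line, then \eqref{T1} holds with $P=Q=1$ and \eqref{T3} is empty. We assume from now on that this is not the case.

\eqref{T1}: Take a minimal resolution, and let $B$ be the union of the boundary curves other than $\Gamma$ and $\Delta$. By Proposition~\ref{Prop:NoBasePoint},
\[B_1=B\cup\Delta,\qquad B_2=B\cup\Gamma,\qquad C\simeq\Gamma\setminus B_1,\qquad D\simeq\Delta\setminus B_2.\]
Let $r$ be the number of connected components of $B$. We have $r\ge1$, since otherwise $\eta$ and $\pi$ would be isomorphisms and $\overline C=\eta(\pi^{-1}(L_\infty))$ would be a line. As $B_1$ and $B_2$ are trees, each connected component of $B$ meets each of $\Gamma$ and $\Delta$ in exactly one point, which is a $\k$-point. So each of the sets $\Gamma\cap B_1$ and $\Delta\cap B_2$ is the disjoint union of $r$ $\k$-points and of the same finite set $W=(\Gamma\cap\Delta)\setminus B$.

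Identify each of $\Gamma$ and $\Delta$ with $\p^1$ so that one of its $r$ points is $\infty$. The other points of $\Gamma\cap B_1$ and $\Delta\cap B_2$ are then the zeros of square-free polynomials $P$ and $Q$. These describe $C$ and $D$ as required, and we have isomorphisms of $\k$-algebras
\[\k[t]/(P)\ \simeq\ \k^{r-1}\times\prod_{w\in W}\k(w)\ \simeq\ \k[t]/(Q).\]
Counting $\k$-homomorphisms to a field $\k'\supset\k$, we see that $P$ and $Q$ have equally many roots in $\k'$.

\eqref{T3}: Let $\varphi'$ be a second exceptional embedding. Take a common resolution of $\varphi$ and $\varphi'$, and let $\Delta'$ be the analogue of $\Delta$ for $\varphi'$. By Lemma~\ref{Lem:Units}, applied to $\varphi'\circ\varphi^{-1}$, it suffices to prove that $\Delta=\Delta'$. Suppose that $\Delta\neq\Delta'$.

The curve $C$ is smooth by \eqref{T1}, so $C\simeq\Gamma\setminus B_1$. Each component $E$ of $B_1$ differs from $\Delta$ or from $\Delta'$, so $\Gamma\cup E$ is contained in the forest (F2) of $\varphi$ or in that of $\varphi'$. Hence $\Gamma\cap B_1$ consists of $\k$-points, and by the assumption on $C$ it contains three distinct points $p_1,p_2,p_3$. For $i\neq j$, the path from $p_i$ to $p_j$ in the graph of the tree $B_1$ forms a cycle with $\Gamma$. By (F2), this path passes through both vertices $\Delta$ and $\Delta'$. But the three paths that join three vertices of a tree have exactly one vertex in common. This contradiction ends the proof.
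\end{proof}

\section{Counterexamples to the Complement Problem}\label{Sec:Examples}

\subsection{A symmetric equation}

The next result is \cite[Proposition~5.1]{BFH19}, up to a translation of $t$. It is proved there by a sequence of blow-ups and contractions, and formulas are given for $d=3$.

\begin{proposition}\label{Prop:Examples}
Let $P\in\k[t]$ have degree $d\ge3$, with $P(0)\neq0$, and let $Q=t^dP(1/t)$. Then $\Spec(\k[t,\frac1P])$ and $\Spec(\k[t,\frac1Q])$ are isomorphic to closed curves of degree $d^2-d+1$ in $\A^2$ which have isomorphic complements.
\end{proposition}

\begin{proof}
Let $\hat P(x,w)=w^dP(x/w)$, and consider the surface
\[S_P=\big\{(x,w,z)\in\A^3\ \big|\ \hat P(x,w)=w^{d-1}+zx^{d-1},\ (x,w)\neq(0,0)\big\}.\]
Let $C_P\subset S_P$ be given by $z=0$. On $C_P$ the function $w$ is invertible, and with $t=x/w$ the equation reads $wP(t)=1$. So $C_P\simeq\Spec(\k[t,\frac1P])$. Since $\hat Q(x,w)=\hat P(w,x)$, dividing the equation of $S_P$ by $z^d$ shows that the involution
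\[(x,w,z)\mapsto\Big(\frac wz,\frac xz,\frac1z\Big)\]
induces an isomorphism $S_P\setminus C_P\simeq S_Q\setminus C_Q$.

It remains to identify $S_P$, and likewise $S_Q$, with $\A^2$. Put $G=\hat P-w^{d-1}$. The polynomial $G(0,w)=w^{d-1}(P(0)w-1)$ has the simple root $1/P(0)$. By Hensel's lemma, it lifts to a root $h\in\k[x]$ of $G$ modulo $x^{d-1}$, with $\deg h\le d-2$. Write
\[G=(w-h)G_1+x^{d-1}R,\qquad G_1\in\k[x,w],\ R\in\k[x].\]
As $G_1(0,w)=P(0)w^{d-1}$, the functions $x$ and $G_1$ have no common zero on $S_P$. Hence
\[y=\frac{w-h}{x^{d-1}}=\frac{z-R}{G_1}\]
is regular on $S_P$. The morphism $(x,y)\colon S_P\to\A^2$ is an isomorphism, with inverse given by $w=h+x^{d-1}y$ and $z=R+yG_1(x,w)$. It sends $C_P$ onto the curve with equation $G(x,h+x^{d-1}y)/x^{d-1}=0$, which has degree $d^2-d+1$.
\end{proof}

\subsection{The choice of the polynomial}

\begin{proof}[Proof of Theorem~$\ref{Thm:Examples}$]
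We look for a reduced divisor $Z\subset\p^1$ of degree $3$ (of degree $4$ if $\k=\F_2$) and two $\k$-points $\lambda,\mu\notin Z$ such that no automorphism of $\p^1$ sends $Z\cup\{\lambda\}$ onto $Z\cup\{\mu\}$. After moving $\lambda$ to $\infty$ and $\mu$ to $0$, we apply Proposition~\ref{Prop:Examples} to an equation $P$ of $Z$. The two curves obtained are isomorphic to $\p^1\setminus(Z\cup\{\lambda\})$ and $\p^1\setminus(Z\cup\{\mu\})$, which proves the theorem.

If $\k$ is infinite, take $Z=\{0,1,\infty\}$ and any $\lambda\notin Z$. The cross-ratio excludes at most six values of $\mu$.

If $\k$ is finite and $\k\neq\F_2$, take $Z=\{\alpha,\alpha',\infty\}$, where $\alpha,\alpha'$ are the roots of an irreducible quadratic polynomial. An automorphism as above preserves $\{\alpha,\alpha'\}$ and sends $\{\lambda,\infty\}$ onto $\{\mu,\infty\}$. The cross-ratio $\rho(t)=(t-\alpha)/(t-\alpha')$ then satisfies $\rho(\mu)=\rho(\lambda)^{\pm1}$. For a given $\lambda\in\k$, this excludes at most two values of $\mu\in\k$.

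If $\k=\F_2$, take $P=t^4+t+1$, $\lambda=\infty$ and $\mu=0$, so that $Q=t^4+t^3+1$. Neither polynomial has a root in $\k$, so an isomorphism between the two curves would fix $\infty$ and be given by $t\mapsto t$ or $t\mapsto t+1$. Both substitutions fix $P$, and $P\neq Q$.
\end{proof}

\begin{thebibliography}{BFH19}

\bibitem[AM75]{AM75} S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem[BFH19]{BFH19} J. Blanc, J.-P. Furter and M. Hemmig, \emph{Exceptional isomorphisms between complements of affine plane curves}, Duke Math. J. \textbf{168} (2019), 2235--2297; arXiv:1609.06682.

\bibitem[CD14]{CD14} P. Cassou-Nogu\`es and D. Daigle, \emph{Compositions of birational endomorphisms of the affine plane}, Pacific J. Math. \textbf{272} (2014); arXiv:1307.3977.

\bibitem[Dai91]{Dai91} D. Daigle, \emph{Birational endomorphisms of the affine plane}, J. Math. Kyoto Univ. \textbf{31} (1991), 329--358.

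\bibitem[FJ07]{FJ07} C. Favre and M. Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 309--349.

\bibitem[Gan85]{Gan85} R. Ganong, \emph{Kodaira dimension of embeddings of the line in the plane}, J. Math. Kyoto Univ. \textbf{25} (1985), 649--657.

\bibitem[Har77]{Har77} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Hem19]{Hem19} M. Hemmig, \emph{Isomorphisms between complements of projective plane curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art. 16.

\bibitem[Kra96]{Kraft96} H. Kraft, \emph{Challenging problems on affine $n$-space}, S\'eminaire Bourbaki, Exp. 802, Ast\'erisque \textbf{237} (1996), 295--317.

\bibitem[KM83]{KM83} N. Mohan Kumar and M.~P. Murthy, \emph{Curves with negative self intersection on rational surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83), 767--777.

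\bibitem[Pol19]{Pol19} P.-M. Poloni, \emph{Counterexamples to the complement problem}, Comment. Math. Helv. \textbf{94} (2019).

\end{thebibliography}

\end{document}
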